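# When does reconstructed chaos have a template?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological analysis of a chaotic time series places the data in three dimensions, fits a template, and checks the template against the linking numbers of periodic orbits. We determine when this check can succeed, for hyperbolic attractors with one unstable direction in a phase space of any dimension. For a generic observable, the linking numbers in three delay coordinates are those of a template, with words of subexponential length, if and only if the reconstruction is an embedding. One statistic, which needs no symbolic names, separates the two cases. The normalized trace norm of the table of linking numbers up to period $L$ is $O(L^3)$ for an embedding, and otherwise it is exponentially large for arbitrarily large $L$. There are attractors in $\mathbb R^4$, of dimension arbitrarily close to two, for which only the second case occurs.

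&nbsp;

Two theories are used together when a template is fitted to a time series, and their hypotheses do not match. Embedding theory guarantees a faithful reconstruction when the number of delays exceeds twice the dimension of the attractor [Ta, Sa]. For a chaotic flow this means at least five delays. Template theory needs exactly three. It rests on the theorem of Birman and Williams that the periodic orbits of a hyperbolic flow on a three-manifold can be moved onto a branched surface without changing their knotting and linking [Bi, Gh].

The classification developed in [Mi] and described by Tufillaro [Tu1] is meant for flows in $\mathbb R^n$ with one unstable direction and an invariant set of dimension at most three. Gilmore and Lefranc argue for a similar range of validity from the Lyapunov dimension [Gi]. The verification step in this scheme works in one direction only. A wrong linking number rejects the proposed template, but leaves open whether a larger template, or other names for the orbits, would do. Right linking numbers give confidence, but no theorem says what they imply.

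Later work has taken the embedding as given [Ro] or has tested it numerically. Letellier, Moroz and Gilmore proposed linking numbers as a test for embeddings [Le]. Abadie, Beck, Parker and Schneider treat a consistent template as evidence that a reduction of the Kuramoto–Sivashinsky equation is faithful, and they note that low dimension does not guarantee an embedding [Ab]. For a baroclinic wave with an attractor of dimension about 2.2, Tufillaro finds that the horseshoe template fits the short orbits and fails on longer ones, and attributes this to sheets that cut through one another [Tu2]. Probabilistic embedding theorems show that such intersections typically have measure zero [Ba], but do not address linking.

In this article we prove that a template exists whenever the attractor itself is embedded, with no invariant three-manifold assumed. Our main result is the converse. Generically, a self-intersection rules out all templates at once, unless the template or the names of the orbits are exponentially large.

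Throughout, $\varphi_t$ is the flow of a smooth vector field $X$ on $\mathbb R^n$. The set $\Lambda$ is a transitive hyperbolic attractor, without equilibria, whose strong unstable manifolds have dimension one. It is a union of two-dimensional weak unstable manifolds, which we call *leaves*. Fix a delay $\tau>0$ such that $f=\varphi_\tau$ has no point of period at most four in $\Lambda$. This excludes countably many delays. Fix also an integer $r\ge2$ and a closed ball $D$ containing $\Lambda$ in its interior. An observable $h\in C^r(D)$ gives the reconstruction
$$g_h=(h,\ h\circ f,\ h\circ f^2).$$
A map *embeds* $\Lambda$ if it is injective on $\Lambda$ and is an immersion on each leaf.

A *template* is a branched surface in $\mathbb R^3$ with an expanding semiflow, made of finitely many branch lines and strips. Each strip leaves a subinterval of a branch line and arrives along the whole of a branch line. The *word length* of a periodic orbit is the number of strips it traverses. A template has *size* at most $k$ if it can be drawn with at most $k$ strips, $k$ crossings of strips and $k$ half twists.

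Let $\|M\|_*$ denote the sum of the singular values of a matrix $M$. Our statistic is
$$\Gamma_h(L)=\max_{A,B}\ \frac{\big\|\big(\operatorname{lk}(g_h(a),g_h(b))\big)_{a\in A,\,b\in B}\big\|_*}{\sqrt{|A|\,|B|}}.$$
Here $A$ and $B$ range over nonempty sets of periodic orbits of period at most $L$ such that $g_h(a)\cap g_h(b)=\emptyset$ for all $a\in A$ and $b\in B$.

**Theorem 1.** *Suppose that a $C^1$ map $g$ embeds $\Lambda$ in $\mathbb R^3$. Then there is a template whose periodic orbits correspond one-to-one to those of $\Lambda$, except that one orbit of $\Lambda$ is represented twice. Every finite link of the curves $g(a)$ is isotopic to the corresponding link on the template. Word lengths are at most a constant times the periods.*

**Theorem 2.** *There are $c>0$ and a residual set of $h\in C^r(D)$ for which distinct periodic orbits have disjoint images and exactly one of the following holds.*

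*(I) The map $g_h$ embeds $\Lambda$. The reconstructed trajectories solve a Lipschitz autonomous differential equation on $\mathbb R^3$, the periodic orbits lie on a template as in Theorem 1, and $\Gamma_h(L)=O(L^3)$.*

*(II) The map $g_h$ is not injective on $\Lambda$, and the reconstructed trajectories solve no autonomous differential equation on $\mathbb R^3$. For an unbounded set of $L$,*
$$\Gamma_h(L)\ge e^{cL}.$$
*For these $L$, suppose that the orbits of period at most $L$ are assigned, in any way, distinct orbits with the same linking numbers on a template of size $k$, with word lengths at most $N$. Then $kN\ge e^{cL/3}$.*

In (II) the template may depend on $L$ and may be pruned in any way. The names need not come from a partition.

**Theorem 3.** *For every $\varepsilon>0$ there is such an attractor in $\mathbb R^4$, with Lyapunov and box dimensions less than $2+\varepsilon$, which no $C^1$ map embeds in $\mathbb R^3$. The obstruction persists under $C^1$-small changes of the flow. For these flows a generic observable satisfies (II).*

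The strategy is as follows. On a template, the crossings of two strands are decided by their order along a line, and tables built from an order have small trace norm. Where two stacks of leaves pass through each other, each strand nearly touches many others, at different places. These crossings can be switched independently, which makes the trace norm large.

The use of this norm as a measure of complexity, and the logarithmic bound for order matrices, are known [Kw, Li]. A similar contrast between logarithmic and power growth is familiar in discrepancy theory [Ma]. The passage from attractors to branched manifolds is due to Williams [Wi], and was developed for flows by Birman, Williams and Christy [Bi, Ch].

We use the following standard facts [Bo, Fi]. The letter $C$ denotes constants that may change from line to line.

* $\Lambda$ has local product structure. Every leaf is dense in $\Lambda$, and the stable manifold of every periodic orbit meets $\Lambda$ in a dense set.
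* A leaf contains at most one periodic orbit. If it contains one, it is an annulus or a Möbius band with that orbit as its core. Annuli occur.
* The flow on $\Lambda$ is expansive and has positive entropy. There are at most $e^{CL}$ periodic orbits of period at most $L$. Those of period at most $C\log(1/\varepsilon)$ are $\varepsilon$-dense.
* Distinct periodic orbits of period at most $L$ are at least $e^{-CL}$ apart. (Closer orbits would shadow each other for the sum of their periods, and would then coincide by expansiveness.)

&nbsp;

**Proof of Theorem 1.** The usual proof collapses stable manifolds, and these are not available in $\mathbb R^3$. Instead we build a template for the reversed flow, standing transverse to the leaves. The orbits are then moved only inside their own leaves. We identify $\Lambda$ with $g(\Lambda)$.

*The stacks.* Choose a smooth line field near $\Lambda$, transverse to the leaves, and call it vertical. Near each point, $\Lambda$ is a stack of disjoint graphs over a disc, ordered by height. A figure in one sheet can be slid vertically to nearby sheets. Holonomy along a leaf locally preserves or reverses the order.

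No stack contains an interval of heights. Otherwise $\Lambda$ would have interior points. By holonomy the interior is a union of leaves, and every leaf is dense, so the compact set $\Lambda$ would be open in $\mathbb R^3$. No sheet is isolated either, since it would belong to every leaf. Thus the stacks are Cantor sets. By an *interval* of a stack we mean a compact, open, order-convex subset.

*The return map.* Fix a periodic orbit $\gamma$ whose leaf is an annulus. In $\mathbb R^n$ choose finitely many small disjoint discs transverse to the flow, such that every orbit segment in $\Lambda$ of some fixed length meets a fixed compact subset of their interiors. In each disc, $\Lambda$ has product coordinates given by an unstable arc and a stack.

Cover the part of $\Lambda$ in the compact subset by finitely many rectangles, each the product of a closed arc and an interval. Choose the two sides of each rectangle in $W^s(\gamma)$, and include a rectangle with a side through a point of $\gamma$. Let $\Sigma$ be the union of the rectangles, and let $W$ be the forward orbit of all their sides.

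Every side flows into the side through $\gamma$ in bounded positive time, so $W$ is swept out in bounded time. Hence $W\cap\Sigma$ is a finite union of sets of the form (point)$\times$(interval). It follows that $\Sigma\setminus W$ is a finite disjoint union of products (open arc)$\times K_j$, with each $K_j$ an interval. Put $K=\bigsqcup K_j$, and let $J_s$ be the open arc over $s\in K$.

The backward orbit of a point outside $W$ never meets $W$, so it never meets a side. The first backward return to $\Sigma$ is therefore continuous on $\Sigma\setminus W$, and it carries each $J_s$ into a single arc $J_{P(s)}$. The map $P:K\to K$ is onto. Locally it is a holonomy, so it is a locally monotone local homeomorphism.

The map $P$ is also positively expansive, because the backward flow separates points of a local stable set. An open, positively expansive map of a Cantor set is conjugate to a one-sided shift of finite type [Pa]. We give $K$ the corresponding metric, in which $P$ doubles small distances and maps small balls onto balls.

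*Markov intervals.* Call two points of $K_j$ neighbors if no point lies between them. Cut $K$ between all neighbors at distance at least $\varepsilon$. This gives finitely many intervals $I$, whose diameters tend to zero with $\varepsilon$. For small $\varepsilon$, the map $P$ takes each $I$ monotonically onto an interval.

If an end of $P(I)$ had a neighbor outside $P(I)$ at distance less than $\varepsilon$, the local inverse of $P$ would give such a neighbor for an end of $I$. This is impossible, so $P(I)$ is a union of consecutive intervals of the partition.

*The branched surface.* Choose $p(s)\in J_s$ continuously, and follow its backward orbit to $J_{P(s)}$. These orbit segments have disjoint interiors. In the leaf of $J_s$, take a thin disc $\Delta_s$ around a compact subarc containing $p(s)$ and the finitely many points where segments arrive. The discs can be chosen disjoint, with boundaries transverse to the segments. Let $\pi_s$ be the part of the segment from $p(s)$ that runs between $\Delta_s$ and $\Delta_{P(s)}$.

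The discs and arcs vary continuously with $s$. By compactness, those that do not meet are a definite distance apart within their leaves. On each piece of a fine partition of $K$ into intervals, replace the discs by the vertical slides of one of them. On a finer partition, do the same for the arcs. These changes are small and take place inside leaves, so they create no intersections. Now take the Markov intervals finer than both partitions.

For each $I$, the discs $\Delta_s$ with $s\in I$, together with the vertical segments between them, fill a cylinder $\Delta\times[0,1]$. Whenever $I'\subset P(I)$, the arcs $\pi_s$ with $s\in I\cap P^{-1}I'$ similarly span a vertical ribbon. It leaves the cylinder of $I$ and meets the cylinder of $I'$ along its full height. The cylinders and ribbons meet only at these attachments, because any other common point would slide vertically to a common point in a leaf.

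Replace each cylinder by (tree)$\times[0,1]$, where the tree merges the incoming arcs and continues to the outgoing one. The result is a template with one branch line for each $I$. Its semiflow follows the leaves at the heights in $K$, where it induces $P$. Since itineraries distinguish the points of the Cantor set $K$, the semiflow extends over the gaps as an expanding one. Its periodic orbits are the cycles of $P$.

*The periodic orbits.* A periodic orbit $a\ne\gamma$ misses $W$, so it determines a cycle of $P$. Conversely, the backward return around a cycle maps $J_s$ into itself, and its iterates contract $J_s$ to a single periodic point of the closed arc. If that point is interior, it lies on the unique orbit $a\neq\gamma$ that gives the cycle. If it is an endpoint, it lies in $W$ and hence on $\gamma$. The second case gives exactly two cycles, one for each side of $\gamma$ in its annulus.

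In every case the template orbit is a simple closed curve in the leaf of the true orbit. It is homotopic to the true orbit through the flow strips between successive arcs $J_s$. In an annulus or a Möbius band, a simple closed curve homotopic to the core is isotopic to it. Different periodic orbits lie in different leaves, so these isotopies combine to an isotopy of any finite link. Word length is at most a constant times the period, because return times are bounded below.

This template carries the orbits backward in time. Thicken it to a one-dimensional saddle set of a flow in $\mathbb R^3$, reverse that flow, and collapse its stable direction [Gh, Chapter 2]. The new template carries the same links with the forward orientation, and with comparable word lengths. ∎

&nbsp;

Next we bound the trace norm of the linking numbers on an arbitrary template.

**Lemma 1.** *Let $A$ and $B$ be disjoint sets of periodic orbits of word length at most $N$ on a template of size $k$. Then, with an absolute constant $C$,*
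$$\big\|(\operatorname{lk}(a,b))_{a\in A,\,b\in B}\big\|_*\le Ck^2N^2\log\big(N(|A|+|B|)\big)\sqrt{|A|\,|B|}.$$

*Proof.* Lay the branch lines end to end. Number the points where the orbits cross them, in order, by binary strings of length $\ell=\lceil\log_2 N(|A|+|B|)\rceil$. Let $i(p)$ be the strip by which an orbit arrives at the point $p$.

The crossings of two strands that come from half twists and crossings of strips depend only on their strips. Two strands that reach one branch line by different strips cross once more exactly when their order on that line is opposite to the order of their strips. The sign of this crossing depends only on the strips. Hence
$$2\operatorname{lk}(a,b)=\sum_{p\in a,\ p'\in b}\Big(\mu_{i(p)i(p')}+\nu_{i(p)i(p')}\,\mathbf 1\{p<p'\}\Big),$$
with $|\mu_{ij}|\le Ck$ and $|\nu_{ij}|\le1$. Moreover
$$\mathbf 1\{p<p'\}=\sum_{\omega}\mathbf 1\{p\text{ begins with }\omega0\}\ \mathbf 1\{p'\text{ begins with }\omega1\},$$
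where $\omega$ runs over binary words. Each factor is nonzero for at most $\ell$ words.

Each summand of the first formula is therefore an inner product of a vector depending on $p$, of length at most $C\sqrt\ell$, and a vector depending on $p'$, of length at most $Ck^2\sqrt\ell$. Summing along the orbits writes the table as $FG^{\mathsf T}$, where the rows of $F$ and $G$ have lengths at most $CN\sqrt\ell$ and $Ck^2N\sqrt\ell$. The trace norm of $FG^{\mathsf T}$ is at most the product of the Frobenius norms of $F$ and $G$. ∎

For the converse we need to know how freely a reconstruction can be perturbed. As in [Sa], we begin with polynomials. Let $\Pi$ be the space of polynomials of degree at most five on $\mathbb R^n$.

**Lemma 2.** *For $z\ne z'$ in $\Lambda$, the linear maps*
$$\Pi\to\mathbb R^3,\qquad w\mapsto \frac{g_w(z)-g_w(z')}{|z-z'|},$$
*have uniformly bounded right inverses. Consequently, if $w$ is uniformly distributed in a fixed ball of $\Pi$, then*
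$$\operatorname{Prob}\big(|g_{h+w}(z)-g_{h+w}(z')|\le\theta|z-z'|\big)\le C\theta^3.\tag{1}$$

*Proof.* The polynomials in $\Pi$ take arbitrary values at any six points. So the map is onto unless the three edges $\{f^jz,f^jz'\}$, $j=0,1,2$, contain a cycle. A double edge forces $f^2z=z$ or $f^4z=z$. A triangle forces $f^3z\in\{z,fz,f^2z\}$. Our choice of $\tau$ excludes both.

If $z$ and $z'$ converge to one point along a unit direction $u$, the maps converge to $w\mapsto(dw(Df^ju))_{j=0,1,2}$. This is onto, since differentials can be prescribed at three distinct points. Compactness gives the uniform bound. ∎

Write $Y=dg(X)$ for the reconstructed velocity. Write $Z$ for the image under $dg$ of a unit strong unstable vector, chosen continuously near the point in question.

**Lemma 3.** *Let $h$ be smooth, let $w$ be as in (1), and put $g=g_{h+w}$. Let $a\ne b$ be periodic orbits of period at most $L$, where $L\ge 1$, and let $0<\theta<1$. The probability that $|g(z)-g(z')|\le\theta|z-z'|$ for some $z\in a$ and $z'\in b$ is at most $C\theta L^3$.*

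*Proof.* Suppose that $(z,z')$ is such a pair, and put $d=|z-z'|$. Consider the pairs $(\varphi_tz,\varphi_{t+s}z')$ with $|t|\le\theta/C$ and $|s|\le\theta d/C$. Their distances are comparable to $d$. Since $Y$ is Lipschitz, they satisfy the same inequality with $C\theta$ in place of $\theta$. They fill an area at least $\theta^2d/C$ in $a\times b$. The indicator of the event is therefore at most
$$\frac{C}{\theta^2}\iint_{a\times b}\frac{\mathbf 1\{|g(z)-g(z')|\le C\theta|z-z'|\}}{|z-z'|}.$$
By (1), its expectation is at most
$$C\theta\iint_{a\times b}\frac1{|z-z'|}\le C\theta L^2\big(1+|\log\operatorname{dist}(a,b)|\big)\le C\theta L^3.\qquad∎$$

Letting $\theta\to0$ shows that, for almost every $w$, distinct periodic orbits have disjoint images.

Call a pair $x\ne y$ in $\Lambda$ with $g(x)=g(y)$ a *clean crossing* if the following conditions hold, where $\mathbf e=(1,0,0)$.

* For $|j|,|l|\le2$, we have $g(f^jx)\ne g(f^ly)$ unless $j=l=0$.
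* The form $\det(Y(x),Y(y),\,\cdot\,)$ is nonzero on each of $Z(x)$, $Z(y)$ and $\mathbf e$.

Let $\mathcal C$ be the set of $h$ for which $g_h$ has a clean crossing. Let $\mathcal B$ be the set of $h$ for which $g_h$ is bi-Lipschitz on $\Lambda$.

**Lemma 4.** *The sets $\mathcal B$ and $\mathcal C$ are open, and their union is dense in $C^r(D)$.*

*Proof.* A small change of $h$ changes $g_h$ by a map with small Lipschitz constant, so $\mathcal B$ is open. At a clean crossing, the image of the orbit of $y$ meets the image of the sheet through $x$ transversally. This intersection persists, and the other conditions are open, so $\mathcal C$ is open.

If $h\notin\mathcal B$, there are $x\neq y$ for which $|g_h(x)-g_h(y)|/|x-y|$ is as small as we like. Moving them slightly, we may assume that they lie on different nonperiodic orbits. By Lemma 2, adding a small polynomial makes $g(x)=g(y)$.

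The values and differentials of the observable at the points $f^jx$ and $f^jy$, $-2\le j\le4$, can now be varied independently. Keep the three equalities $h(f^jx)=h(f^jy)$ for $j=0,1,2$, and make the values otherwise distinct. This gives the first condition. A generic choice of the differentials gives the second. ∎

&nbsp;

The main point is that a clean crossing can be made to produce an exponentially large trace norm.

**Proposition.** *There is $c>0$, depending only on the flow on $\Lambda$ and on $r$, with the following property. For every $L_0$, every nonempty open subset of $\mathcal C$ contains an observable with $\Gamma(L)\ge e^{cL}$ for some $L\ge L_0$.*

*Proof.* Take a smooth $h$ in the open set, with a clean crossing $(x,y)$. Choose small balls $U\ni x$ and $V\ni y$ in $\mathbb R^n$, and a small ball $\mathcal U$ about $h$, so that the following hold for all observables in $\mathcal U$.

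(a) The ten sets $f^jU$ and $f^lV$, with $|j|,|l|\le2$, are disjoint. Also $g(f^jU)\cap g(f^lV)=\emptyset$ unless $j=l=0$.

(b) The vectors $Y$ and $Z$ on $U\cap\Lambda$ and $V\cap\Lambda$ are close to their original values at $x$ and $y$. In particular, $\det(Y(z),Y(z'),\mathbf e)$ has constant sign for $z\in U$ and $z'\in V$.

We use (b) through the fact that a map on a box is bi-Lipschitz when its derivative stays close to one invertible matrix.

Let $\chi$ be a bump function supported in $V$ and equal to $1$ on a smaller ball $V'$ about $y$. For $v=(v_0,v_1,v_2)$ put
$$\psi_v=\sum_{j=0}^2v_j\,\chi\circ f^{-j}.$$
Adding $\psi_v$ to the observable translates $g$ by $v$ on $V'$. It changes nothing outside the sets $f^lV$, $|l|\le2$.

Fix a small ball of vectors $v$, centered at $0$. Then fix a much smaller ball of polynomials $w$ and a much smaller number $\rho>0$. We arrange that $h+w+\psi_v$ stays in the ball concentric with $\mathcal U$ and of half its radius.

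The construction has five steps and depends on a large integer $m$. Constants are independent of $m$. The two exponents $C_1$ and $C_2$ below depend only on the flow and $\Lambda$.

*In the first step we choose sheets.* A sheet is a map $S(t,u)=\varphi_t(\sigma(u))$, with $|t|,|u|\le\rho$, where $\sigma$ is a strong unstable arc parametrized by length. We claim that there are sheets $S_1,\dots,S_m$ within $C\rho$ of $x$, and sheets $S'_1,\dots,S'_m$ within $C\rho$ of $y$, at mutual distances at least
$$\delta_0=m^{-C_1}.$$

Positive entropy gives $\kappa,\varepsilon_1>0$ such that, for all large $T$, there are $e^{\kappa T}$ orbit segments of duration $T$, any two of which are $\varepsilon_1$ apart at some moment. Move the final point of each segment along its strong unstable manifold, so little that its past moves by less than $\varepsilon_1/4$. By transitivity and local product structure, this can be done so that the point comes within $\rho$ of $x$ after a further time bounded in terms of $\rho$.

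For at least $e^{\kappa T/2}$ of the segments, these further times lie in one interval of length $\rho$. At a common time, those orbits are all within $C\rho$ of $x$. Use their positions as the centers of the sheets.

The past of any point of a sheet stays within $C\rho$ of the past of its center. Points of different sheets were therefore $\varepsilon_1/4$ apart at most $T+O(1)$ time units earlier. By Gronwall's inequality they are now at least $e^{-CT}$ apart. Taking $T=(2/\kappa)\log m$ proves the claim near $x$, and the same argument applies near $y$.

*In the second step we choose periodic orbits.* Put
$$\delta=\delta_0^4/m,\qquad\eta=\delta^{r+1},\qquad L=C_2\log(1/\eta).$$
On each sheet mark the *strands* $t\mapsto S(t,u)$ with $u\in R_1\eta\mathbb Z$, where $R_1$ is a large constant. Each sheet has $q$ strands, with $q$ comparable to $1/\eta$.

Assign to each strand a periodic orbit of period at most $L$ that passes within $\eta$ of its center. This orbit follows the strand within $C\eta$.

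For large $C_2$ the orbits can be chosen all different. Indeed, the unstable arc of length $\eta$ through the center contains about $\eta^{-3}$ points spaced $\eta^4$ apart. Each is within $\eta^5$ of an orbit of period at most $L$, and one orbit serves only $O(L)$ of them. So each strand has more than $\eta^{-2}$ choices, and there are only $2mq<\eta^{-2}$ strands.

Let $A$ be the set of orbits assigned near $x$, and $B$ the set assigned near $y$. Thus $|A|=|B|=mq$. We write $\alpha(t)$ and $\beta(s)$ for the strands of $a\in A$ and $b\in B$.

*In the third step we arrange near collisions.* Put $g=g_{h+w}$ and $\theta=\sqrt\delta$. Call $(a,b)$ *separated* if
$$|g(z)-g(z')|>\theta|z-z'|\qquad\text{for all }z\in a,\ z'\in b.$$
Call a point of $S'_j$ *isolated* if its image is farther than $R_2\delta$ from $g(S'_{j'})$ for every $j'\ne j$. Here $R_2$ is another large constant.

For random $w$, Lemma 3 shows that a given pair fails to be separated with probability at most $C\sqrt\delta\,L^3$. Cover each sheet by $C\delta^{-2}$ balls of radius $\delta$ and apply (1). A given point then fails to be isolated with probability at most
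$$Cm\,\delta^{-2}(\delta/\delta_0)^3=C\delta_0.$$
Both probabilities tend to zero as $m\to\infty$. We can therefore fix $w$ so that, for at least half of the triples $(a,b,s)$, the pair $(a,b)$ is separated and $\beta(s)$ is isolated. Here $s$ carries Lebesgue measure.

Given $v$, call a separated pair $(a,b)$ an *edge* if there are $t,s,\zeta$ such that $\beta(s)$ is isolated and
$$g(\alpha(t))-\big(g(\beta(s))+v\big)=\zeta\mathbf e,\qquad|\zeta|\le\eta.\tag{2}$$
By (b), the map $(t,s,\zeta)\mapsto v$ defined by (2) is uniformly bi-Lipschitz. Its image lies in our ball of vectors, because $w$ and $\rho$ are small. Hence the average number of edges, as $v$ ranges over that ball, is at least $\eta(mq)^2/C$. Fix a $v$ with at least $m^2q/C$ edges, and mark one solution of (2) for each edge.

For a fixed strand $\alpha$ and a fixed sheet $S'_j$, the map
$$(t,s,u)\mapsto g(\alpha(t))-g(S'_j(s,u))$$
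is also uniformly bi-Lipschitz by (b). Two edges from $\alpha$ to $S'_j$ would give values within $2\eta$ of each other, and hence values of $u$ within $C\eta$. We take $R_1$ larger than this constant. The same argument applies with the two sides exchanged, so:

$$\text{a strand has at most one edge to each sheet on the other side.}\tag{3}$$

In particular, every orbit belongs to at most $m$ edges.

*In the fourth step we switch the crossings.* Divide $\mathbb R^n$ into cubes $Q$ of side $3\delta$. Translate the grid so that at least a fraction $3^{-n}$ of the marked points $\alpha(t)$ lie in the central cubes of side $\delta$, and discard the other edges. Let $M_Q$ be the $A\times B$ matrix with a $1$ at each remaining edge marked in $Q$, and zeros elsewhere. We keep only the cubes with $M_Q\neq0$. They lie in $U$.

The marked points in one cube lie on one sheet $S_i$, since $\delta\ll\delta_0$. Their partners $\beta(s)$ have images within $C\delta$ of one another. If $R_2$ exceeds this constant, isolation puts all the partners on one sheet $S'_j$. By (3), $M_Q$ then has at most one nonzero entry in each row and each column. It follows that the two sums below are diagonal matrices that count the edges at each orbit, so their operator norms satisfy
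$$\Big\|\sum_QM_QM_Q^{\mathsf T}\Big\|\le m,\qquad\Big\|\sum_QM_Q^{\mathsf T}M_Q\Big\|\le m.\tag{4}$$

Let $\chi_Q\ge0$ be a rescaled copy of a fixed bump function, supported in the interior of $Q$ and equal to $1$ on the central cube of side $2\delta$. For signs $\xi_Q=\pm1$ and a large constant $R_3$, put
$$h_\xi=h+w+\psi_v+R_3\eta\sum_Q\xi_Q\chi_Q+w'.$$
Here $w'\in\Pi$ is independent of $\xi$ and has $C^r$ norm less than $\eta$. By Lemma 3 we can choose it so that distinct periodic orbits have disjoint images for each of the finitely many $\xi$.

The last two terms have $C^r$ norm $O(\eta\delta^{-r})=O(\delta)$. For large $m$, therefore, $h_\xi\in\mathcal U$, and these terms change the reconstruction by a map with Lipschitz constant less than $\theta/2$. Let $\Theta_\xi$ be the $A\times B$ table of linking numbers for $h_\xi$.

**Claim.** *If $(a,b)$ is an edge marked in $Q$, then changing $\xi_Q$ from $-1$ to $1$ changes $\Theta_\xi(a,b)$ by a nonzero integer. Its sign is the same for all edges and all values of the other $\xi_{Q'}$.*

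To prove this, let $\xi_Q$ run continuously from $-1$ to $1$. The linking number changes by the signed count of collisions between the images of $a$ and $b$. The orbits are long and may return many times, so we must consider all collisions.

Suppose that $z\in a$ and $z'\in b$ collide. There are no collisions at $\xi_Q=\pm1$, so the image of one of these points moves with $\xi_Q$. That point lies in $U\cup f^{-1}U\cup f^{-2}U$. If the other point lay in none of the sets $f^lV$, then $\psi_v$ would affect neither point. Since $(a,b)$ is separated, their images would remain at least $\theta|z-z'|/2$ apart. So the other point lies in some $f^lV$. By (a), the moving point lies in $U$, and the other lies in $V$ and is at rest.

On $U$ the motion is in the direction $+\mathbf e$. By (b) the collision is transverse, and its sign is fixed by the constant sign of the determinant there. Since the linking number is symmetric, it does not matter which of $a$ and $b$ carries the moving point. Thus all collisions have the same sign.

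It remains to find one collision. At $\xi_Q=0$, equation (2) places the images of $a$ and $b$ within $C\eta$ of each other, near the marked points. The two velocities and $\mathbf e$ are uniformly independent. Hence a displacement of the image of $a$ by $\zeta\mathbf e$, for some $|\zeta|\le C\eta$, makes the curves meet at parameters within $C\eta$ of the marked ones. There $\chi_Q=1$, because $\eta\ll\delta$. These constants do not depend on $R_3$, so the collision occurs when $R_3$ is large enough. This proves the claim.

*In the fifth step we estimate the trace norm.* Choose the signs independently and uniformly, and put $M_\xi=\sum_Q\xi_QM_Q$. By the claim, the expectations $\mathbb E[\xi_Q\Theta_\xi(a,b)]$, for edges $(a,b)$ marked in $Q$, have a common sign and absolute value at least $1/2$. Summing over the edges gives
$$\big|\mathbb E\operatorname{tr}(\Theta_\xi M_\xi^{\mathsf T})\big|\ge m^2q/C.$$

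The matrix Khintchine inequality [Tr, Theorem 4.1.1] says that a sum of $d_1\times d_2$ matrices with independent random signs has expected operator norm at most $\sqrt{2\sigma^2\log(d_1+d_2)}$, where $\sigma^2$ is the larger of the two norms in (4). Thus
$$\mathbb E\|M_\xi\|\le\sqrt{2m\log(2mq)}\le C\sqrt{m\log m}.$$
Since $|\operatorname{tr}(\Theta M^{\mathsf T})|\le\|\Theta\|_*\|M\|$, some choice of signs satisfies
$$\Gamma_{h_\xi}(L)\ge\frac{\|\Theta_\xi\|_*}{mq}\ge\frac1C\sqrt{\frac m{\log m}}\ge m^{1/3}$$
when $m$ is large. Finally,
$$L=C_2(r+1)(4C_1+1)\log m.$$
So $m^{1/3}=e^{cL}$ with $c=1/\big(3C_2(r+1)(4C_1+1)\big)$, and $L\to\infty$ with $m$. ∎

&nbsp;

**Proof of Theorem 2.** Let $\mathcal O_j$ be the set of $h$ with $\Gamma_h(L)\ge e^{cL}$ for some $L\ge j$. It is open, because the linking numbers of finitely many disjoint curves survive small perturbations. By the Proposition and Lemma 4, the set $\mathcal B\cup(\mathcal C\cap\mathcal O_j)$ is open and dense. Intersect these sets over all $j$. Intersect also with the set where distinct periodic orbits have disjoint images, which is residual by Lemma 3. Let $h$ belong to the resulting residual set.

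If $h\in\mathcal B$, then $g_h$ embeds $\Lambda$, since tangent vectors to leaves are limits of secants. The field $Y\circ g_h^{-1}$ is Lipschitz on $g_h(\Lambda)$, so it extends to a Lipschitz field on $\mathbb R^3$. Theorem 1 gives a template. Lemma 1, with $N\le CL$ and $|A|,|B|\le e^{CL}$, gives $\Gamma_h(L)=O(L^3)$.

If $h\in\mathcal C$, two reconstructed trajectories pass through one point with different velocities, so no autonomous equation describes them. Also $\Gamma_h(L)\ge e^{cL}$ for an unbounded set of $L$. An assignment as in (II) with $kN<e^{cL/3}$ would give $\Gamma_h(L)\le CLe^{2cL/3}$ by Lemma 1. This is impossible for the large values of $L$ in that set. ∎

We now show that both alternatives occur. The obstruction in the first example is the classical one that keeps solenoids out of surfaces.

**Proof of Theorem 3.** On a standard solid torus in $\mathbb R^3$, with complex coordinates $|z|=1$ and $|u|\le1$, consider the Smale–Williams map
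$$F(z,u)=(z^2,\ z/2+\lambda z^ju),\qquad0<\lambda<1/4.$$
The image of the core is unknotted, and the integer $j$ can be chosen to give it zero framing. Then $F$ is isotopic to the inclusion, so it is the period map of a periodically forced flow on $\mathbb R^3$. This gives a flow on $\mathbb R^3\times S^1\subset\mathbb R^4$ with a hyperbolic attractor $\Lambda$.

The Lyapunov exponents per period are $\log2$, $0$, $\log\lambda$ and $\log\lambda$. The Lyapunov dimension is therefore $2+\log2/|\log\lambda|$, which tends to $2$ as $\lambda\to0$. The same number bounds the box dimension, since $C2^i\lambda^{-2i}$ balls of radius $\lambda^i$ cover $\Lambda$.

The transversal over $z=1$ is the group $\mathbb Z_2$ of dyadic integers. The holonomy once around the $z$-circle is $s\mapsto s+1$. An embedding would order small pieces of transversals by height, as in the proof of Theorem 1. By compactness, for large $i$ the holonomy would carry each coset of $2^i\mathbb Z_2$ monotonically onto the next. Then $s\mapsto s+2^i$ would be a monotone homeomorphism of $2^i\mathbb Z_2$, and its square would fix the highest point. But $s+2^{i+1}\ne s$.

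The argument uses only the holonomy of the leaves. By structural stability it applies to all nearby flows. ∎

For an example of (I), take the suspension of a Plykin attractor [Pl] in a solid torus, with coordinates $(p_1,p_2,\vartheta)$ and $\dot\vartheta=1$. Let $\omega$ be a large integer, put $\tau=\pi/(2\omega)$, and let
$$h=h_0(\vartheta)+\varepsilon(p_1+p_2\cos\omega\vartheta).$$
Here $h_0$ is a small generic perturbation of $\cos\omega\vartheta$, so that $g_{h_0}$ is an embedded circle [Sa]. Write $\phi=\omega\vartheta$. The tangent of this circle is nearly parallel to $(-\sin\phi,-\cos\phi,\sin\phi)$. Up to $O(1/\omega)$, the vectors $\varepsilon^{-1}\partial g_h/\partial p_i$ are $(1,1,1)$ and $(\cos\phi,-\sin\phi,-\cos\phi)$. These three vectors have determinant $-2$. For small $\varepsilon$, therefore, $g_h$ embeds the solid torus as a thin tube, and the open set $\mathcal B$ is nonempty.

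For generic observations of these attractors, then, template verification is a complete test in the limit of long periods. If one template accounts for all the linking numbers with words of subexponential length, the reconstruction is an embedding and a model with three variables exists. A template then accounts for all the knot and link types as well. If the reconstruction is not an embedding, no fixed enlargement of the template repairs the disagreement, and Theorem 3 shows that small fractal dimension does not prevent this.

Several questions remain. Our notion of genericity is that of Baire, and our lower bound holds along a sequence of periods. We have not proved it for almost every observable in the sense of [Sa], or for all large periods. The proofs use uniform hyperbolicity and the presence of whole unstable leaves. They do not cover repellers, or nonhyperbolic attractors such as the one in [Tu2], although the loss of agreement reported there is of the kind that (II) describes. Finally, an estimate of the period at which the exponential growth begins, in terms of the thickness of the attractor, would turn the asymptotic test into one for finite data.

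**References**

[Ab] M. Abadie, P. Beck, J. P. Parker and T. M. Schneider, The topology of a chaotic attractor in the Kuramoto–Sivashinsky equation, arXiv:2409.01719.

[Ba] K. Barański, Y. Gutman and A. Śpiewak, A probabilistic Takens theorem, Nonlinearity 33 (2020); arXiv:1811.05959.

[Bi] J. S. Birman and R. F. Williams, Knotted periodic orbits in dynamical systems II: knot holders for fibered knots, Contemp. Math. 20 (1983).

[Bo] R. Bowen, Periodic orbits for hyperbolic flows, Amer. J. Math. 94 (1972); Symbolic dynamics for hyperbolic flows, Amer. J. Math. 95 (1973).

[Ch] J. Christy, Branched surfaces and attractors I, Trans. Amer. Math. Soc. 336 (1993).

[Fi] T. Fisher and B. Hasselblatt, *Hyperbolic Flows*, European Mathematical Society, 2019.

[Gh] R. W. Ghrist, P. J. Holmes and M. C. Sullivan, *Knots and Links in Three-Dimensional Flows*, Lecture Notes in Math. 1654, Springer, 1997.

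[Gi] R. Gilmore, Topological analysis of chaotic dynamical systems, Rev. Mod. Phys. 70 (1998); R. Gilmore and M. Lefranc, *The Topology of Chaos*, Wiley, 2002.

[Kw] S. Kwapień and A. Pełczyński, The main triangle projection in matrix spaces and its applications, Studia Math. 34 (1970).

[Le] C. Letellier, I. M. Moroz and R. Gilmore, Comparison of tests for embeddings, Phys. Rev. E 78 (2008).

[Li] N. Linial, S. Mendelson, G. Schechtman and A. Shraibman, Complexity measures of sign matrices, Combinatorica 27 (2007).

[Ma] J. Matoušek, A. Nikolov and K. Talwar, Factorization norms and hereditary discrepancy, Int. Math. Res. Not. (2020).

[Mi] G. B. Mindlin, X.-J. Hou, H. G. Solari, R. Gilmore and N. B. Tufillaro, Classification of strange attractors by integers, Phys. Rev. Lett. 64 (1990).

[Pa] W. Parry, Symbolic dynamics and transformations of the unit interval, Trans. Amer. Math. Soc. 122 (1966).

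[Pl] R. V. Plykin, Sources and sinks of A-diffeomorphisms of surfaces, Math. USSR Sbornik 23 (1974).

[Ro] N. Romanazzi, M. Lefranc and R. Gilmore, Embeddings of low-dimensional strange attractors: topological invariants and degrees of freedom, Phys. Rev. E 75 (2007); arXiv:0705.3470.

[Sa] T. Sauer, J. A. Yorke and M. Casdagli, Embedology, J. Stat. Phys. 65 (1991).

[Ta] F. Takens, Detecting strange attractors in turbulence, Lecture Notes in Math. 898, Springer, 1981.

[Tr] J. A. Tropp, An introduction to matrix concentration inequalities, Found. Trends Mach. Learn. 8 (2015).

[Tu1] N. B. Tufillaro, Topological organization of (low-dimensional) chaos, 1992 (arXiv, February 1993).

[Tu2] N. B. Tufillaro, Testing periodic-orbit theory on a chaotic baroclinic wave, arXiv:2612.12065.

[Wi] R. F. Williams, Expanding attractors, Publ. Math. IHÉS 43 (1974).
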